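\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathsf M}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\deq}{\coloneqq}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\wick}[1]{{:\!#1\!:}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

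\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short derivation of the Euclidean $\phi^4_2$ theory\\ from a trapped Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Caraci, Knowles, Ranallo, and Torres Giesteira that a trapped two-dimensional Bose gas converges to the complex $\phi^4_2$ theory. The convergence holds for the relative partition function and, in $L^1\cap L^\infty$, for all Wick-ordered reduced density matrices. The proof freezes the Brownian paths in the Feynman--Kac formula, and then uses that the particles of an ideal Bose gas form a Poisson process whose intensity is the squared modulus of a Gaussian field. It needs only a lower bound on the trap, allows a polynomially small interaction range, and gives a rate of convergence.
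\end{abstract}

\section{Introduction}

The complex $\phi^4_2$ theory in a potential $U$ is formally the probability measure proportional to $\ee^{-S(\phi)}\,\mathrm D\phi$, where
\[
S(\phi)=\int_{\R^2}\dd x\,\bar\phi(x)\Bigl(\kappa-\frac\Delta2+U(x)\Bigr)\phi(x)+\frac12\int_{\R^2}\dd x\,\abs{\phi(x)}^4\,.
\]
Since Nelson's work \cite{Nelson}, one gives it a meaning by Wick ordering the quartic term with respect to the Gaussian measure defined by the quadratic term.

Replacing $\phi$ with $\sqrt\nu\,a$, where $a$ is a bosonic annihilation operator, and spreading the quartic term over a distance $\eps$, turns $S$ into the Hamiltonian of a Bose gas. One expects its Gibbs state, suitably renormalised, to approach the field theory as $\nu,\eps\to0$. Fr\"ohlich, Knowles, Schlein, and Sohinger \cite{FKSS25} proved this on the torus. The case of a trap, where the mass counterterm is a function of position, is the main theorem of Caraci, Knowles, Ranallo, and Torres Giesteira \cite{CKRT}. Their argument builds on the functional integrals of \cite{FKSS22,FKSS25}. It combines a Hubbard--Stratonovich transformation, an $\eps$-dependent change of Gaussian measure, Gaussian integration by parts, and pointwise bounds on the gradient of the Green function.

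In this paper we prove that theorem without any of these tools. We work throughout with positive measures, and the quantum problem is reduced to the classical one by two applications of the Cauchy--Schwarz inequality. We take for granted only textbook material: the Feynman--Kac formula, Wick calculus, hypercontractivity, and the Laplace functional of a Poisson process. The resulting statement is also somewhat stronger. No upper bound or regularity is required of the trap beyond local boundedness, and $\eps$ may be as small as $\nu^{1/40}$.

We end the introduction with some related work. The limit $\nu\to0$ at fixed $\eps$ was studied in \cite{LNR15,FKSS17,LNR21,FKSS22}. On the torus, polynomially small $\eps$ was reached by variational methods in \cite{NZZ,JR,NYZ,Liang}. The closest of these works to ours is that of Liang \cite{Liang}, who gives a simple relative entropy proof for $\eps=\nu^\eta$ with any $\eta<1/2$, a much better exponent than ours. His result concerns the torus, pointwise nonnegative interactions, and Hilbert--Schmidt convergence, so it does not contain the theorem of \cite{CKRT}. The ideas that we share with these and with older works are identified in Section~\ref{sec:strategy}.

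\section{Setup and main results}

We write $\scalar fm=\int f\,\dd m$ for the pairing of a function with a measure or another function. Norms in $L^q(\P)$ are denoted by $\norm\cdot_q$, and Lebesgue norms by $\norm\cdot_{L^q}$. For a function $k(\bx,\by)$ of $\bx,\by\in(\R^2)^p$ we set
\[
\norm k_*\deq\norm k_{L^1}\vee\norm k_{L^\infty}\,,
\]
which for $p=0$ is the absolute value.

\subsection{The one-particle Hamiltonian}
Fix $\kappa>0$ and let $h\deq\kappa-\Delta/2+U$ on $L^2(\R^2)$.

\begin{assumption}\label{ass:U}
We have $U\in L^\infty_{\mathrm{loc}}(\R^2)$ and $U(x)\geq c_0(1+\abs x^\theta)$ for some $c_0>0$ and $\theta>10$.
\end{assumption}

We denote by $\lambda_k$ the eigenvalues of $h$, by $u_k$ an orthonormal basis of corresponding real eigenfunctions, and by $G\deq h^{-1}$ the Green function. Operators are identified with their kernels.

\subsection{Classical field theory}
The free field is $\phi\deq\sum_k\lambda_k^{-1/2}X_ku_k$, with independent standard complex Gaussians $X_k$. Its covariance is $G$. Wick polynomials in $\phi$ are defined as $L^2(\P)$-limits under removal of a spectral cutoff, and they do not depend on the choice of cutoff. Since $G\in L^4(\R^4)$ by Proposition~\ref{prop:G} below, we may define
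\[
V\deq\frac12\int\dd x\,\wick{\abs{\phi(x)}^4}\,,\qquad\zeta\deq\E[\ee^{-V}]\,.
\]
Jensen's inequality gives $\zeta\geq1$, and we prove in Lemma~\ref{lem:Nelson} that $\ee^{-V}$ has moments of all orders. The Wick-ordered correlation functions are the distributions
\begin{equation}\label{eq:gamma}
\widehat\gamma_p(\bx,\by)\deq\frac1\zeta\,\E\bigl[\wick{\Phi(\bx,\by)}\,\ee^{-V}\bigr]\,,\qquad
\Phi(\bx,\by)\deq\prod_{i=1}^p\phi(x_i)\bar\phi(y_i)\,.
\end{equation}

\subsection{Quantum many-body system}

\begin{assumption}\label{ass:v}
The function $v\in C_c^\infty(\R^2)$ is real and even, and satisfies $\widehat v\geq0$ and $\int v=1$.
\end{assumption}

Note that $v$ may change sign. For $0<\eps\leq1$ we set $v^\eps(x)\deq\eps^{-2}v(x/\eps)$ and
\[
\tau^\eps(x)\deq\int\dd y\,v^\eps(x-y)G(x,y)\,,\qquad
E^\eps\deq\frac12\int\dd x\,\dd y\,v^\eps(x-y)G(x,y)^2\,.
\]
For $0<\nu\leq1$ let
\[
G_\nu\deq\frac{\nu}{\ee^{\nu h}-1}=\nu\sum_{n\geq1}\ee^{-n\nu h}\,,\qquad\varrho_\nu(x)\deq G_\nu(x,x)\,.
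\]
The renormalised interaction energy of a finite measure $m$ on $\R^2$ is
\begin{equation}\label{eq:calW}
\mathcal W^\eps_\nu(m)\deq\tfrac12\scalar{v^\eps*(m-\varrho_\nu)}{m-\varrho_\nu}-\scalar{\tau^\eps}{m-\varrho_\nu}-E^\eps\,.
\end{equation}
For a configuration $\bz=(z_1,\dots,z_n)$ we abbreviate
\[
W(\bz)\deq\mathcal W^\eps_\nu\Bigl(\nu\sum_{j=1}^n\delta_{z_j}\Bigr)\,.
\]
The free and interacting Hamiltonians act on the $n$-particle sector of the bosonic Fock space as
\[
H^0\deq\nu\sum_{j=1}^nh_j\,,\qquad H\deq H^0+W(\bz)\,.
\]
Equivalently, $H=H^0+\mathcal W_\nu^\eps(\nu\,a^*a)$, and $\varrho_\nu(x)$ is the free expectation of $\nu\,a^*(x)a(x)$. This is the Wick-ordered Hamiltonian of \cite{CKRT}. Set $Z\deq\Tr\ee^{-H}$, $Z^0\deq\Tr\ee^{-H^0}$, and $\mathcal Z\deq Z/Z^0$. The reduced density matrices are
\[
\Gamma_p(\bx,\by)\deq\frac1Z\Tr\bigl(a^*(y_1)\cdots a^*(y_p)\,a(x_1)\cdots a(x_p)\,\ee^{-H}\bigr)\,,
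\]
and $\Gamma_p^0$ denotes those of $H^0$. With $\mathcal P_p$ the projection onto symmetric functions, their Wick-ordered version is
\begin{equation}\label{eq:Gammahat}
\widehat\Gamma_p\deq\sum_{k=0}^p\binom pk^2(-1)^{p-k}\,\mathcal P_p\bigl(\Gamma_k\otimes\Gamma^0_{p-k}\bigr)\mathcal P_p\,.
\end{equation}

\subsection{Results}

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{ass:U} and \ref{ass:v} hold, and let $p\in\N$. Then $\widehat\gamma_p\in L^1\cap L^\infty$, and there are $C,\eps_0>0$ such that
\[
\abs{\mathcal Z-\zeta}+\norm{\nu^p\,\widehat\Gamma_p-\widehat\gamma_p}_*\leq C\eps^{1/3}
\]
whenever $0<\eps\leq\eps_0$ and $0<\nu\leq\eps^{40}$.
\end{theorem}

\begin{remark}
The main theorem of \cite{CKRT} states that $\mathcal Z\to\zeta$ and $\nu^p\widehat\Gamma_p\to\widehat\gamma_p$ in $L^1\cap L^\infty$ as $\nu,\eps\to0$. Its hypotheses are Assumptions \ref{ass:U} and \ref{ass:v}, an additional upper bound on either $U$ or $\nabla U$, and $\eps\geq\exp(-(\log\nu^{-1})^{(1-c)/2})$ for some $c>0$. The last condition implies $\nu\leq\eps^{40}$ for small $\nu$, so Theorem~\ref{thm:main} contains that result. We have not optimised the exponents. The counterterm problem, which relates $U$ to a bare potential, is a separate theorem of \cite{CKRT} and is not considered here.
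\end{remark}

\section{Strategy of the proof}\label{sec:strategy}

We write $A\lesssim B$ for $A\leq CB$. The constants $C,c>0$ may depend on $\kappa,c_0,\theta,v,p$, and on any indicated subscripts. We abbreviate $\ell(t)\deq1+\log_+(1/t)$.

The gas and the field theory are both compared with a Gaussian field of covariance $G_\nu$. We construct these fields simultaneously for all values of the parameter. The eigenvalues $g_t(\lambda_k)\deq t/(\ee^{t\lambda_k}-1)$ of $G_t$ increase to $g_0(\lambda_k)\deq1/\lambda_k$ as $t\downarrow0$. With independent standard complex Brownian motions $B_k$, set
\[
\phi_t\deq\sum_kB_k(g_t(\lambda_k))\,u_k\qquad(0\leq t\leq1)\,,
\]
and identify $\phi$ with $\phi_0$. For $t>0$, the field $\phi_t$ has covariance $G_t$ and is almost surely in $L^2(\R^2)$. We define $\Phi_t$ as in \eqref{eq:gamma} with $\phi_t$ in place of $\phi$, and
\[
\rho_t\deq\abs{\phi_t}^2-\varrho_t=\wick{\abs{\phi_t}^2}\,,\qquad W_t^\delta\deq\mathcal W_t^\delta(\abs{\phi_t}^2)\qquad(0<\delta\leq1)\,.
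\]
The theorem splits into the two following propositions.

\begin{prop}\label{prop:quantum}
If $\eps$ is small enough and $\nu\leq\eps^{40}$, then
\[
\bigl\lVert\nu^p\mathcal Z\,\widehat\Gamma_p-\E[\wick{\Phi_\nu}\,\ee^{-W_\nu^\eps}]\bigr\rVert_*\lesssim\nu^{1/120}\,.
\]
\end{prop}

\begin{prop}\label{prop:classical}
We have $\norm{\widehat\gamma_p}_*\lesssim1$. If $\nu\leq\eps^{12}\leq1$, then
\[
\bigl\lVert\E[\wick{\Phi_\nu}\,\ee^{-W_\nu^\eps}]-\zeta\,\widehat\gamma_p\bigr\rVert_*\lesssim\eps^{1/3}\,.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two propositions give $\norm{\nu^p\mathcal Z\widehat\Gamma_p-\zeta\widehat\gamma_p}_*\lesssim\eps^{1/3}$. For $p=0$ this reads $\abs{\mathcal Z-\zeta}\lesssim\eps^{1/3}$. Since $\zeta\geq1$, we may divide by $\mathcal Z$.
\end{proof}

Let us explain why Proposition~\ref{prop:quantum} holds. In the Feynman--Kac formula, each particle follows a Brownian path for a time $\nu$, and so moves by about $\sqrt\nu$. This is much less than $\eps$, so the interaction may be evaluated at the initial positions. What remains is an expectation in the ideal gas. There the positions are exactly a Poisson process of intensity $\abs{\phi_\nu}^2/\nu$, and the law of large numbers replaces $W(\bz)$ with $W_\nu^\eps$. Both errors are powers of $\nu$, while $G_\nu$ is only logarithmically large. We can therefore compare the kernels pointwise before Wick ordering them. The same imbalance between powers and logarithms, summed over dyadic scales, gives the uniform convergence in Proposition~\ref{prop:classical}.

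Several ingredients are borrowed. The passage through a nonlocal field theory and the decomposition \eqref{eq:chaos} come from \cite{FKSS25}, and Lemma~\ref{lem:Nelson} is a version of Nelson's argument \cite{Nelson}. Completing the square with a function supported in a large ball, as in Lemma~\ref{lem:stab}, is an idea of \cite{CKRT}. The path representation \eqref{eq:FK} is due to Ginibre \cite{Ginibre}, and the use of Jensen's inequality along paths to Symanzik \cite{Symanzik}. The Poisson description of the ideal gas in Lemma~\ref{lem:Cox} goes back to Macchi \cite{Macchi}; see also \cite{ST}. It is the position-space form of the coherent state representation, or upper symbol, of the free Gibbs state. Liang \cite{Liang} bases his variational proof on upper symbols, and he also bounds correlation functions by the $L^2(\P)$-norm of a density, as we do in Lemma~\ref{lem:kernel}.

\subsubsection*{Outline of the paper}
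Section~\ref{sec:classical} proves Proposition~\ref{prop:classical}. Section~\ref{sec:paths} introduces the path measure, which is used in Section~\ref{sec:quantum} to prove Proposition~\ref{prop:quantum}. All the bounds on $G$, $G_t$, $\tau^\eps$, and $E^\eps$ that we need are collected in Proposition~\ref{prop:G}, whose proof is independent of the rest of the paper.

\section{Proof of Proposition \ref{prop:classical}}\label{sec:classical}

Besides Wick's theorem, we use two standard facts about Gaussian fields \cite{Janson}.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} For $0\leq t'\leq t$, the increment $\phi_{t'}-\phi_t$ is independent of $\phi_t$. Hence the conditional expectation given $\phi_t$ of a Wick polynomial in $\phi_{t'}$ is the same Wick polynomial in $\phi_t$. As $t\to0$, it converges in $L^2(\P)$ to the corresponding Wick polynomial in $\phi$.
\item\label{G2} If $X$ is an $L^2(\P)$-limit of polynomials of degree at most four in jointly Gaussian variables, then $\norm X_4\lesssim\norm X_2$ and $\P(\abs X>L)\lesssim\exp(-c(L/\norm X_2)^{1/2})$ for all $L>0$.
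\end{enumerate}
We also use the elementary inequality
\begin{equation}\label{eq:exp}
\abs{\ee^{-a}-\ee^{-b}}\leq\abs{a-b}^\beta(\ee^{-a}+\ee^{-b})\qquad(a,b\in\R,\ 0<\beta\leq1)\,.
\end{equation}
By Assumption~\ref{ass:v}, $v^\delta(x)=\int\mu^\delta(\dd k)\,\ee^{\ii k\cdot x}$ for a positive measure $\mu^\delta$ of mass $\delta^{-2}v(0)$. For any finite signed measure $\sigma$ we therefore have
\begin{equation}\label{eq:postype}
\scalar{v^\delta*\sigma}{\sigma}=\int\mu^\delta(\dd k)\,\abs{\scalar{\ee^{\ii k\cdot}}{\sigma}}^2\geq0\,.
\end{equation}

\subsection{Partition function}

\begin{lemma}\label{lem:L2}
Let $0<\delta\leq1$ and $0<t'\leq t\leq1$. Then
\begin{align}
\norm{W_t^\delta-W_{t'}^\delta}_2&\lesssim\delta^{-2}t^{1/5}\,,\label{eq:L2a}\\
\norm{W_t^\delta-V}_2&\lesssim\delta^{2/5}\ell(\delta)\qquad\text{if }t\leq\delta^{12}\,.\label{eq:L2b}
\end{align}
\end{lemma}

\begin{proof}
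For bounded $f$, Wick's theorem gives $\norm{\scalar f{\rho_t}}_2\leq\norm f_{L^\infty}\norm{G_t}_{L^2}\lesssim\norm f_{L^\infty}$. By \ref{G1} and \eqref{eq:G3},
\[
\norm{\scalar f{\rho_{t'}-\rho_t}}_2^2=\int\dd x\,\dd y\,f(x)\bar f(y)\bigl(G_{t'}(x,y)^2-G_t(x,y)^2\bigr)\lesssim\norm f_{L^\infty}^2\,t^{2/5}\,.
\]
We apply these bounds with $f=\tau^\delta$ and $f=\ee^{\ii k\cdot}$. Then \eqref{eq:L2a} follows from \eqref{eq:postype}, H\"older's inequality, and \ref{G2}.

In particular, $W^\delta\deq\lim_{t\to0}W_t^\delta$ exists in $L^2(\P)$, and $\norm{W_t^\delta-W^\delta}_2\lesssim\delta^{2/5}$ for $t\leq\delta^{12}$. It remains to compare $W^\delta$ with $V$. We insert
\[
\rho_t(x)\rho_t(y)=\wick{\abs{\phi_t(x)}^2\abs{\phi_t(y)}^2}+2G_t(x,y)\operatorname{Re}\wick{\bar\phi_t(x)\phi_t(y)}+G_t(x,y)^2
\]
into \eqref{eq:calW} and let $t\to0$, using \ref{G1} and $G_t\to G$ in $L^2(\R^4)$. The constant terms cancel. As $v$ is even and has integral one, we obtain
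\begin{equation}\label{eq:chaos}
W^\delta-V=\int\dd r\,v^\delta(r)\Bigl(\frac{A(r)-A(0)}2+Q(r)\Bigr)\,,
\end{equation}
where
\[
A(r)\deq\int\dd x\,\wick{\abs{\phi(x)}^2\abs{\phi(x+r)}^2}\,,\qquad
Q(r)\deq\int\dd x\,G(x,x+r)\,\wick{\bar\phi(x)\bigl(\phi(x+r)-\phi(x)\bigr)}\,.
\]
Each of $\E A(r)^2$, $\E A(r)A(0)$, and $\E A(0)^2$ is a sum of four integrals of the form
\[
\int\dd x\,\dd y\,\prod_{i=1}^4G(x+a_i,y+b_i)\,,\qquad a_i,b_i\in\{0,r\}\,.
\]
Remove the shifts one factor at a time. By H\"older's inequality and \eqref{eq:G3}, each such integral equals $\norm G_{L^4}^4+O(\abs r^{4/5}\norm G_{L^6}^3)$. Hence $\norm{A(r)-A(0)}_2^2\lesssim\abs r^{4/5}$. Similarly,
\begin{multline*}
\norm{Q(r)}_2^2=\int\dd x\,\dd y\,G(x,x+r)\,G(y,y+r)\,G(x,y)\\
\times\bigl(G(x+r,y+r)-G(x,y+r)-G(x+r,y)+G(x,y)\bigr)\lesssim\ell(\abs r)^2\abs r^{4/5}
\end{multline*}
by \eqref{eq:G2} and \eqref{eq:G3}. Integrating over $r$ in \eqref{eq:chaos} yields $\norm{W^\delta-V}_2\lesssim\delta^{2/5}\ell(\delta)$.
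\end{proof}

Next, we prove a crude stability bound, which serves for both the field and the particles.

\begin{lemma}\label{lem:stab}
Let $0<t,\delta\leq1$.
\begin{enumerate}[label=(\roman*)]
\item If $w$ is bounded and $w\leq(\kappa+U)/2$, then $\E\,\ee^{\scalar w{\rho_t}}\leq\exp(C\norm w_{L^\infty}^2)$.
\item For each $q\geq1$ there is a function $w\leq U/4$ with $\norm w_{L^\infty}\lesssim_q\ell(\delta)$ such that, for all finite measures $m$,
\[
-q\,\mathcal W_t^\delta(m)\leq\scalar w{m-\varrho_t}+C_q\,\delta^{-4/\theta}\,.
\]
\end{enumerate}
In particular, $\E\,\ee^{-qW_t^\delta}\leq\exp(C_q\,\delta^{-4/\theta})$.
\end{lemma}

\begin{proof}
(i) Since $w\leq h/2$ and $G_t\leq h^{-1}$, the eigenvalues $a_k$ of $G_t^{1/2}wG_t^{1/2}$ are at most $1/2$. Therefore
\[
\log\E\,\ee^{\scalar w{\rho_t}}=\sum_k\bigl(-\log(1-a_k)-a_k\bigr)\leq\sum_ka_k^2\leq\norm w_{L^\infty}^2\norm G_{L^2}^2\,.
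\]

(ii) Let $v$ be supported in $\{\abs x\leq R_0\}$. For $R>0$ set
\[
f\deq\norm{\tau^\delta}_{L^\infty}\mathbf 1_{\abs x\leq R+R_0}\,,\qquad w\deq q(\tau^\delta-v^\delta*f)\,.
\]
Then $w\leq0$ for $\abs x\leq R$, because $\int v=1$. Moreover, $\norm w_{L^\infty}\lesssim q\,\ell(\delta)$ by \eqref{eq:G4}, uniformly in $R$. Thus $w\leq U/4$ everywhere if $R=C_q\ell(\delta)^{1/\theta}$ with $C_q$ large enough. From \eqref{eq:postype} with $\sigma=m-\varrho_t-f$ we get
\[
-q\,\mathcal W_t^\delta(m)\leq\scalar w{m-\varrho_t}+\tfrac q2\scalar{v^\delta*f}f+qE^\delta\,.
\]
Finally, $\scalar{v^\delta*f}f\lesssim_q\ell(\delta)^3\lesssim\delta^{-4/\theta}$, and $\abs{E^\delta}\lesssim\delta^{-4/\theta}$ by \eqref{eq:G4}.
\end{proof}

\begin{lemma}\label{lem:Nelson}
Let $\mathcal A$ consist of $V$ and all $W_t^\delta$ with $0<t\leq\delta^{12}\leq1$. For $X,X'\in\mathcal A$ and $1\leq q<\infty$,
\[
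\norm{\ee^{-X}}_q\lesssim_q1\,,\qquad\norm{\ee^{-X}-\ee^{-X'}}_2\lesssim\norm{X-X'}_2\,.
\]
\end{lemma}

\begin{proof}
As $\theta>10$, we can fix $\alpha$ with $5/2<\alpha<\theta/4$. For $L\geq2$ set $\delta'\deq\delta\vee L^{-\alpha}$. Then
\[
\P(W_t^\delta<-2L)\leq\P(W_t^{\delta'}<-L)+\P(\abs{W_t^\delta-W_t^{\delta'}}>L)\,.
\]
By Lemma~\ref{lem:stab}, the first term is at most $\exp(-qL+C_qL^{4\alpha/\theta})$ for every $q\geq1$. The second term vanishes unless $\delta<\delta'=L^{-\alpha}$. In that case \eqref{eq:L2b} gives $\norm{W_t^\delta-W_t^{\delta'}}_2\lesssim L^{-2\alpha/5}\log L\lesssim L^{-1-c}$, so that by \ref{G2} the second term is $O(\exp(-cL^{1+c/2}))$.

Hence $\P(W_t^\delta<-2L)\lesssim_q\ee^{-qL}$ for every $q$. This is the first claim for $X=W_t^\delta$, and for $X=V$ it follows by \eqref{eq:L2b} and Fatou's lemma. The second claim follows from \eqref{eq:exp} with $\beta=1$, H\"older's inequality, and \ref{G2}.
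\end{proof}

\subsection{Correlation functions}

\begin{lemma}\label{lem:kernel}
For $0<t\leq1$ and any square-integrable random variable $F$,
\[
\norm{\E[\Phi_tF]}_*+\norm{\E[\wick{\Phi_t}\,F]}_*\lesssim\ell(t)^p\norm F_2\,.
\]
\end{lemma}

\begin{proof}
By Wick's theorem, $\E[\Phi_t(\bx,\by)\bar\Phi_t(\bx',\by')]$ is a sum of $(2p)!$ products of $2p$ factors $G_t\geq0$. Each of the $4p$ points occurs in exactly one factor of each product. Thus \eqref{eq:G1} gives $\norm{\Phi_t(\bx,\by)}_2\lesssim\ell(t)^p$, as well as
\[
\norm{\scalar\chi{\Phi_t}}_2^2\leq(2p)!\,\norm{G_t}_{L^1}^{2p}\lesssim1
\]
for every compactly supported $\chi$ with $\abs\chi\leq1$. By Cauchy--Schwarz, these bounds give the $L^\infty$ and the $L^1$ estimate respectively. Wick ordering only removes some of the products, so the same argument applies to $\wick{\Phi_t}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:classical}]
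Set $k(\delta,t)\deq\E[\wick{\Phi_t}\,\ee^{-W_t^\delta}]$. Since $W_t^\delta$ is a function of $\phi_t$, by \ref{G1} we may replace $\Phi_t$ in this definition with $\Phi_{t'}$ for any $t'\leq t$. If $W_t^\delta,W_{t'}^{\delta'}\in\mathcal A$ and $t/2\leq t'\leq t$, then Lemmas \ref{lem:Nelson} and \ref{lem:kernel} therefore give
\begin{equation}\label{eq:step}
\norm{k(\delta,t)-k(\delta',t')}_*\lesssim\ell(t)^p\,\norm{W_t^\delta-W_{t'}^{\delta'}}_2\,.
\end{equation}
Let $t_j\deq2^{-j}\eps^{12}$ and $\delta_j\deq t_j^{1/12}$. We sum \eqref{eq:step} along two sequences, both starting at $(\eps,\eps^{12})$. Along $(\eps,t_j\vee\nu)$, the bound \eqref{eq:L2a} gives
\[
\norm{k(\eps,\eps^{12})-k(\eps,\nu)}_*\lesssim\sum_{j\geq0}\ell(t_j)^p\,\eps^{-2}t_j^{1/5}\lesssim\eps^{1/3}\,.
\]
Along $(\delta_j,t_j)$, the bound \eqref{eq:L2b} shows that $k(\delta_j,t_j)$ converges in $\norm\cdot_*$ to a function $k_\infty$, with
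\[
\norm{k(\eps,\eps^{12})-k_\infty}_*\lesssim\sum_{j\geq0}\ell(t_j)^{p+1}\,t_j^{1/30}\lesssim\eps^{1/3}\,.
\]
For a test function $\chi$, by \ref{G1}, \eqref{eq:L2b}, and Lemma~\ref{lem:Nelson},
\[
\scalar\chi{k(\delta_j,t_j)}=\E\bigl[\scalar\chi{\wick\Phi}\exp(-W_{t_j}^{\delta_j})\bigr]\longrightarrow\E\bigl[\scalar\chi{\wick\Phi}\,\ee^{-V}\bigr]\,.
\]
Hence $k_\infty=\zeta\,\widehat\gamma_p$. Taking $\eps=1$ and using Lemma~\ref{lem:kernel} shows that $\norm{\widehat\gamma_p}_*\lesssim1$.
\end{proof}

\section{Path integral representations}\label{sec:paths}

\subsection{Brownian paths}
Let $K_s\deq\ee^{-sh}$ and $\psi^s(r)\deq(2\pi s)^{-1}\ee^{-\abs r^2/2s}$. Denote by $\P_{a,b}$ the law of the Brownian bridge $\omega$ on $[0,\nu]$ from $b$ to $a$, and set
\[
\mathbb W_{a,b}(\dd\omega)\deq\psi^\nu(a-b)\,\ee^{-\int_0^\nu\dd s\,(\kappa+U(\omega(s)))}\,\P_{a,b}(\dd\omega)\,.
\]
By the Feynman--Kac formula \cite{Simon}, this measure has mass $K_\nu(a,b)$, and the position $\omega(s)$ has density $K_{\nu-s}(a,\cdot)K_s(\cdot,b)$ under it. We write $\bx\bz$ for the concatenation of two configurations, and define
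\begin{equation}\label{eq:M}
\M_p[F](\bx,\by)\deq\frac{\nu^p}{Z^0}\sum_{n\geq0}\frac1{n!}\int_{(\R^2)^n}\dd\bz\sum_{\pi\in S_{p+n}}\int\prod_{j=1}^{p+n}\mathbb W_{(\bx\bz)_{\pi(j)},(\by\bz)_j}(\dd\omega_j)\,F\,,
\end{equation}
where $F$ may depend on $\bz$, $\pi$, and $\bo=(\omega_j)_j$. For fixed $\bx,\by$, this is integration against a positive measure.

The kernel of $\ee^{-H}$ on the $(p+n)$-particle sector is an average over $S_{p+n}$, and $Z\Gamma_p$ is the sum over $n$ of $(p+n)!/n!$ times its partial trace over $n$ variables. As $W$ is bounded on each sector, the Feynman--Kac formula yields
\begin{equation}\label{eq:FK}
\nu^p\mathcal Z\,\Gamma_p=\M_p[\ee^{-\overline W}]\,,\qquad\overline W\deq\frac1\nu\int_0^\nu\dd s\,W(\bo(s))\,,
\end{equation}
and likewise $\nu^p\Gamma_p^0=\M_p[1]$.

\subsection{The ideal gas}
Conditionally on the fields, let $\Xi$ be a Poisson point process on $\R^2$ of intensity $\abs{\phi_\nu}^2/\nu$. Its total intensity is $S/\nu$, where $S\deq\norm{\phi_\nu}_{L^2}^2$ is almost surely finite. Functions of configurations are always assumed to be symmetric.

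\begin{lemma}\label{lem:Cox}
If $F\geq0$ is a function of configurations with $\norm{F(\Xi)}_2<\infty$, then
\[
\M_p[F(\bz)]=\E[\Phi_\nu F(\Xi)]\,.
\]
In particular,
\begin{equation}\label{eq:Cox}
\norm{\M_p[F(\bz)]}_*\lesssim\ell(\nu)^p\norm{F(\Xi)}_2\,,\qquad
\M_p[1](\bx,\by)=\sum_{\pi\in S_p}\prod_{i=1}^pG_\nu(x_{\pi(i)},y_i)\,.
\end{equation}
\end{lemma}

\begin{proof}
By the definition of a Poisson process,
\[
\E[\Phi_\nu F(\Xi)]=\sum_{n\geq0}\frac1{n!}\int\dd\bz\,F(\bz)\,\E\biggl[\ee^{-S/\nu}\,\Phi_\nu\prod_{j=1}^n\frac{\abs{\phi_\nu(z_j)}^2}\nu\biggr]\,.
\]
The $k$-th coefficient $\xi_k$ of $\phi_\nu/\sqrt\nu$ has variance $(\ee^{\nu\lambda_k}-1)^{-1}$. Multiplying its density by $\ee^{-\abs{\xi_k}^2}$ gives $1-\ee^{-\nu\lambda_k}$ times the Gaussian density of variance $\ee^{-\nu\lambda_k}$. Since $\prod_k(1-\ee^{-\nu\lambda_k})=1/Z^0$, the field $\phi_\nu/\sqrt\nu$ is Gaussian with covariance $K_\nu$ under the probability measure $Z^0\ee^{-S/\nu}\,\dd\P$. By Wick's theorem, the last expectation equals
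\[
\frac{\nu^p}{Z^0}\sum_{\pi\in S_{p+n}}\prod_jK_\nu\bigl((\bx\bz)_{\pi(j)},(\by\bz)_j\bigr)\,,
\]
which proves the identity. Then \eqref{eq:Cox} follows from Lemma~\ref{lem:kernel} and Wick's theorem.
\end{proof}

The configuration at an intermediate time obeys the same bound, provided that we may discard $2p$ of its points.

\begin{lemma}\label{lem:shift}
Let $F,\tilde F\geq0$ satisfy $F(\bw)\leq\tilde F(\bz)$ whenever $\bz$ is obtained from $\bw$ by deleting at most $2p$ points. Then, uniformly in $0<s<\nu$,
\[
\norm{\M_p[F(\bo(s))]}_*\lesssim\ell(\nu)^p\norm{\tilde F(\Xi)}_2\,.
\]
\end{lemma}

\begin{proof}
In \eqref{eq:M}, set $\bw\deq\bo(s)$ and $\sigma\deq\pi^{-1}$, and integrate out $\bz$ using $K_sK_{\nu-s}=K_\nu$. This expresses $\M_p[F(\bo(s))]$ as
\[
\frac{\nu^p}{Z^0}\sum_{n\geq0}\frac1{n!}\sum_{\sigma\in S_{p+n}}\int\dd\bw\,F(\bw)\prod_{i=1}^pK_{\nu-s}(x_i,w_{\sigma(i)})\,K_s(w_i,y_i)\prod_{j=p+1}^{p+n}K_\nu(w_j,w_{\sigma(j)})\,.
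\]
Fix the set $J\deq\{i\leq p:\sigma(i)\leq p\}$ and the restriction $\sigma|_J$, and let $k\deq p-\abs J$. Complements are taken in $\{1,\dots,p\}$. There are $n!/(n-k)!$ choices for $\sigma|_{J^c}$, and by symmetry they contribute equally. Write $\bx'\deq(w_{\sigma(i)})_{i\in J^c}$ and $\by'\deq(w_i)_{i\in\sigma(J)^c}$. Let $\bz'$ consist of the $n-k$ points among $w_{p+1},\dots,w_{p+n}$ that are not in $\bx'$.

Then $F(\bw)\leq\tilde F(\bz')$, since $p+k\leq2p$ points were deleted. The sum over the remaining values of $\sigma$ runs over all bijections between $\by'\bz'$ and $\bx'\bz'$, and so reconstitutes $\M_k[\tilde F(\bz)](\bx',\by')$. For $i\in J$, integration over $w_{\sigma(i)}$ produces $K_\nu(x_i,y_{\sigma(i)})$. Hence
\[
\M_p[F(\bo(s))](\bx,\by)\leq\sum_{J,\,\sigma|_J}\,\prod_{i\in J}\nu K_\nu(x_i,y_{\sigma(i)})\;\Bigl(K_{\nu-s}^{\otimes k}\,\M_k[\tilde F(\bz)]\,K_s^{\otimes k}\Bigr)(\bx_{J^c},\by_{\sigma(J)^c})\,.
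\]
The heat semigroup is a contraction on $L^1$ and on $L^\infty$, and $\norm{\nu K_\nu}_*\lesssim1$ by \eqref{eq:heat}. The claim now follows from \eqref{eq:Cox}.
\end{proof}

We call the path $\omega_j$ in \eqref{eq:M} \emph{inner} if $j>p$ and $\pi(j)>p$, so that both of its endpoints belong to $\bz$. All but at most $2p$ of the paths are inner.

\begin{lemma}\label{lem:mark}
Let $D\geq0$ be a function of one path, and set $I(r)\deq\int\dd b\int\mathbb W_{b+r,b}(\dd\omega)\,D(\omega)$. Then
\[
\Bigl\lVert\M_p\Bigl[\nu\sum_{\omega_j\text{ inner}}D(\omega_j)\Bigr]\Bigr\rVert_*\lesssim\ell(\nu)^{p+1}\Bigl(\nu I(0)+\int\dd r\,I(r)\Bigr)\,.
\]
\end{lemma}

\begin{proof}
Remove the path $\omega_j$ from \eqref{eq:M}. If $\pi(j)=j$, there are $n$ choices of $j$, and the other paths form a term of $\M_p[1]$. Otherwise there are $n(n-1)$ choices of $(j,\pi(j))$. If $\omega_j$ goes from $b$ to $a$, the other paths then form a term of $\M_{p+1}[1](\bx b,\by a)$. Thus the function to be estimated equals
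\[
\nu I(0)\,\M_p[1](\bx,\by)+\int\dd a\,\dd b\;\M_{p+1}[1](\bx b,\by a)\int\mathbb W_{a,b}(\dd\omega)\,D(\omega)\,.
\]
By the formula in \eqref{eq:Cox} and by \eqref{eq:G1}, both $\M_p[1](\bx,\by)$ and $\M_{p+1}[1](\bx b,\by a)$ have norm $\norm\cdot_*\lesssim\ell(\nu)^{p+1}$ as functions of $(\bx,\by)$, uniformly in $a$ and $b$.
\end{proof}

\section{Proof of Proposition \ref{prop:quantum}}\label{sec:quantum}

In this section $\nu\leq\eps^{40}$, and $\eps$ is small enough depending on $p$ and on the exponent $q$ below. Only finitely many values of $q$ are used. We set
\[
\Lambda\deq\nu^{-1/5}\,,\qquad Y(\bz)\deq1+\frac{\nu n}\Lambda\quad\text{for }\bz=(z_1,\dots,z_n)\,.
\]
Since $\theta>10$, \eqref{eq:G1} gives $\int\varrho_\nu=\tr G_\nu=o(\Lambda)$.

\subsection{From points to fields}

\begin{lemma}\label{lem:Poisson}
For each $q\geq1$ we have $\E\,\ee^{qY(\Xi)}+\E\,\ee^{-qW(\Xi)}\lesssim_q1$. Moreover,
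\[
\norm{\ee^{-W(\Xi)}-\ee^{-W_\nu^\eps}}_2\lesssim\nu^{3/80}\,.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:stab}(i) with $w=\kappa/2$ gives $\E\,\ee^{\kappa S/2}\leq\ee^{o(\Lambda)}$. By the inequalities of Markov and Jensen,
\begin{equation}\label{eq:S}
\P(S>\Lambda)\lesssim\ee^{-c\Lambda}\,,\qquad\E\,\ee^{qS/\Lambda}\lesssim_q1\,.
\end{equation}
Let $m\deq\nu\sum_{z\in\Xi}\delta_z$. For bounded $f$, the Laplace functional of the Poisson process reads
\begin{equation}\label{eq:Laplace}
\E\bigl[\ee^{\scalar fm}\bigm|\phi_\nu\bigr]=\exp\Bigl\langle\frac{\ee^{\nu f}-1}\nu,\abs{\phi_\nu}^2\Bigr\rangle\,.
\end{equation}
Choosing $f=q/\Lambda$ gives $\E\,\ee^{qY(\Xi)}\leq\ee^q\,\E\,\ee^{2qS/\Lambda}\lesssim_q1$.

Next, set $\xi\deq m-\abs{\phi_\nu}^2$ and $f\deq v^\eps*\rho_\nu-\tau^\eps$. Then
\begin{equation}\label{eq:Taylor}
W(\Xi)-W_\nu^\eps=\scalar f\xi+\tfrac12\scalar{v^\eps*\xi}\xi\,,\qquad\norm f_{L^\infty}\lesssim\eps^{-2}(S+\Lambda)\,.
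\end{equation}
Given $\phi_\nu$, the term $\scalar f\xi$ is centred with variance at most $\nu\norm f_{L^\infty}^2S$. The term $\scalar{v^\eps*\xi}\xi$ is nonnegative, with conditional mean $\nu v^\eps(0)S$. Using \eqref{eq:S} we conclude that
\begin{equation}\label{eq:L1}
\norm{W(\Xi)-W_\nu^\eps}_1\lesssim\eps^{-2}\nu^{1/2}\Lambda^{3/2}\leq\nu^{3/20}\,.
\end{equation}

We now bound $\E\,\ee^{-qW(\Xi)}$. On the event $\{S\leq\Lambda\}$ we have $q\nu\norm f_{L^\infty}\leq1$. We drop the nonnegative term in \eqref{eq:Taylor}, and use \eqref{eq:Laplace} and $\ee^a-1-a\leq a^2$ for $\abs a\leq1$. This gives
\[
\E\bigl[\ee^{-qW(\Xi)}\bigm|\phi_\nu\bigr]\leq\ee^{-qW_\nu^\eps}\exp\bigl(q^2\nu\norm f_{L^\infty}^2S\bigr)\lesssim_q\ee^{-qW_\nu^\eps}\,,
\]
because $\nu\eps^{-4}\Lambda^3\leq1$. By Lemma~\ref{lem:Nelson}, the contribution of this event is bounded.

For the complementary event, take $w$ from Lemma~\ref{lem:stab}(ii) with exponent $2q$, and set $\tilde w\deq(\ee^{\nu w}-1)/\nu$. Then $\tilde w\leq2w_+\leq U/2$ and $0\leq\tilde w-w\leq\nu w^2$. By \eqref{eq:Laplace} and Lemma~\ref{lem:stab}(i),
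\[
\E\,\ee^{-2qW(\Xi)}\leq\exp\bigl(C_q\eps^{-4/\theta}+\scalar{\tilde w-w}{\varrho_\nu}\bigr)\,\E\,\ee^{\scalar{\tilde w}{\rho_\nu}}\leq\exp(C_q\eps^{-4/\theta})\,.
\]
Since $\eps^{-4/\theta}\leq\nu^{-1/100}=o(\Lambda)$, Cauchy--Schwarz and \eqref{eq:S} show that the contribution of $\{S>\Lambda\}$ is bounded as well.

The last claim follows from \eqref{eq:exp} with $\beta=1/4$, H\"older's inequality, and \eqref{eq:L1}.
\end{proof}

\subsection{Freezing the paths}

\begin{lemma}\label{lem:freeze}
We have $\bigl\lVert\M_p\bigl[\abs{\ee^{-\overline W}-\ee^{-W(\bz)}}\bigr]\bigr\rVert_*\lesssim\nu^{1/80}\ell(\nu)^{p+1}$.
\end{lemma}

\begin{proof}
The measure $\nu\sum_j\delta_{z_j}-\varrho_\nu$ has total variation $O(\Lambda Y(\bz))$. Moreover, $\abs{v^\eps}+\abs{\tau^\eps}\lesssim\eps^{-2}$ and $\abs{\nabla v^\eps}\lesssim\eps^{-3}$. From \eqref{eq:calW} we read off two bounds. If $\bw$ is obtained from $\bz$ by adding at most $2p$ points, then
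\begin{equation}\label{eq:add}
\abs{W(\bw)-W(\bz)}\lesssim\nu\eps^{-2}\Lambda\,Y(\bz)\,.
\end{equation}
If $\bw$ and $\bz$ have the same number of points, then
\begin{equation}\label{eq:move}
\abs{W(\bw)-W(\bz)}\lesssim Y(\bz)\,\nu\sum_j\bigl(\eps^{-3}\Lambda\abs{w_j-z_j}+\abs{\tau^\eps(w_j)-\tau^\eps(z_j)}\bigr)\,.
\end{equation}
To pass from $\bz$ to $\bo(s)$ in \eqref{eq:M}, we delete the points of $\bz$ at which no inner path starts, move the others along their paths, and add the positions of the paths that are not inner. Averaging over $s$, we find
\[
\abs{\overline W-W(\bz)}\lesssim Y(\bz)\,X\,,\qquad X\deq\nu\eps^{-2}\Lambda+\nu\sum_{\omega_j\text{ inner}}D(\omega_j)\,,
\]
where
\[
D(\omega)\deq\frac1\nu\int_0^\nu\dd s\,\bigl(\eps^{-3}\Lambda\abs{\omega(s)-\omega(0)}+\abs{\tau^\eps(\omega(s))-\tau^\eps(\omega(0))}\bigr)\,.
\]
By \eqref{eq:exp} with $\beta=1/2$ and Cauchy--Schwarz, the norm in the statement is at most a constant times
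\begin{equation}\label{eq:CS}
\norm{\M_p[X]}_*^{1/2}\;\bigl\lVert\M_p\bigl[Y(\bz)\bigl(\ee^{-2\overline W}+\ee^{-2W(\bz)}\bigr)\bigr]\bigr\rVert_*^{1/2}\,.
\end{equation}

For the first factor we use Lemma~\ref{lem:mark}. Write $\omega=b+\eta$, where $\eta$ is a bridge from $0$ to $r$, and integrate over $b$ at fixed $\eta$. By \eqref{eq:Jensen}, the weight $\exp(-\int_0^\nu U(b+\eta))$, which is at most one, has integral $O(\Lambda)$ in $b$. For the term containing $\tau^\eps$ we also use Cauchy--Schwarz in $b$ and \eqref{eq:G4}. Since $\E\abs{\eta(s)}\lesssim\sqrt\nu+\abs r$, we get
\[
I(r)\lesssim\psi^\nu(r)\Bigl(\eps^{-3}\Lambda^2(\sqrt\nu+\abs r)+\eps^{-2}\Lambda^{1/2}(\sqrt\nu+\abs r)^{4/5}\Bigr)\,.
\]
Thus $\nu I(0)+\int I\lesssim\eps^{-3}\nu^{1/10}\leq\nu^{1/40}$, and $\norm{\M_p[X]}_*\lesssim\nu^{1/40}\ell(\nu)^{p+1}$.

For the second factor, set $F\deq Y\ee^{-2W}$. Jensen's inequality gives
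\[
Y(\bz)\,\ee^{-2\overline W}\leq\frac1\nu\int_0^\nu\dd s\,F(\bo(s))\,.
\]
As $\nu\eps^{-2}\Lambda\to0$, the bound \eqref{eq:add} shows that $F$ and $\tilde F\deq C\ee^{2Y-2W}$ satisfy the hypothesis of Lemma~\ref{lem:shift}. Moreover, $\norm{\tilde F(\Xi)}_2\lesssim1$ by Lemma~\ref{lem:Poisson}. By Lemma~\ref{lem:shift} and \eqref{eq:Cox}, the second norm in \eqref{eq:CS} is therefore $O(\ell(\nu)^p)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quantum}]
By \eqref{eq:FK} and Lemma~\ref{lem:Cox},
\[
\nu^p\mathcal Z\,\Gamma_p-\E[\Phi_\nu\ee^{-W_\nu^\eps}]=\M_p\bigl[\ee^{-\overline W}-\ee^{-W(\bz)}\bigr]+\E\bigl[\Phi_\nu\bigl(\ee^{-W(\Xi)}-\ee^{-W_\nu^\eps}\bigr)\bigr]\,.
\]
We estimate the first term by Lemma~\ref{lem:freeze}, and the second by Lemmas \ref{lem:kernel} and \ref{lem:Poisson}. This yields
\begin{equation}\label{eq:unordered}
\bigl\lVert\nu^p\mathcal Z\,\Gamma_p-\E[\Phi_\nu\ee^{-W_\nu^\eps}]\bigr\rVert_*\lesssim\nu^{1/80}\ell(\nu)^{p+1}\,.
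\end{equation}
The case $p=0$ shows in particular that $Z<\infty$.

It remains to Wick order. By definition, $\wick{\Phi_\nu}$ is the sum over all partial matchings of $\bx$ with $\by$, where each matched pair $\phi_\nu(x_i)\bar\phi_\nu(y_j)$ is replaced with $-G_\nu(x_i,y_j)$. Write $\Phi_\nu^{(k)}$ for $\Phi_\nu$ with $p=k$. By the formula for $\nu^p\Gamma_p^0=\M_p[1]$ in \eqref{eq:Cox}, this definition reads
\[
\wick{\Phi_\nu}=\sum_{k=0}^p\binom pk^2(-1)^{p-k}\,\mathcal P_p\bigl(\Phi_\nu^{(k)}\otimes\nu^{p-k}\Gamma_{p-k}^0\bigr)\mathcal P_p\,.
\]
This is the same combination as in \eqref{eq:Gammahat}. We apply \eqref{eq:unordered} to each term and use $\norm{\nu^{p-k}\Gamma^0_{p-k}}_*\lesssim\ell(\nu)^{p-k}$. The total error is $O(\nu^{1/80}\ell(\nu)^{p+1})=O(\nu^{1/120})$.
\end{proof}

\section{Regularity of the Green function}\label{sec:Green}

Let $T_rf\deq f(\cdot+r)$. Recall that the $L^2$-norm of a kernel is its Hilbert--Schmidt norm.

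\begin{prop}\label{prop:G}
The kernels $G$ and $G_t$ are symmetric and nonnegative. For $0<t,\delta\leq1$, $r\neq0$, and $1\leq q<\infty$, we have
\begin{gather}
G_t(x,y)\lesssim\ell(t)\,,\qquad\tr G_t\lesssim t^{-2/\theta}\,,\qquad\norm{G_t}_{L^1}+\sup_x\int\dd y\,G_t(x,y)\lesssim1\,,\label{eq:G1}\\
G(x,x+r)\lesssim\ell(\abs r)\,,\qquad\int\dd x\,G(x,x+r)^q\lesssim_q\abs r^{-4/\theta}\ee^{-c\abs r}\,,\qquad\norm G_{L^q}\lesssim_q1\,,\label{eq:G2}\\
\norm{(T_r-1)G}_{L^2}\lesssim\abs r^{4/5}\,,\qquad\norm{G-G_t}_{L^2}\lesssim t^{2/5}\,,\label{eq:G3}\\
\norm{\tau^\delta}_{L^\infty}\lesssim\ell(\delta)\,,\qquad\abs{E^\delta}\lesssim\delta^{-4/\theta}\,,\qquad\norm{(T_r-1)\tau^\delta}_{L^2}\lesssim\delta^{-2}\abs r^{4/5}\,.\label{eq:G4}
\end{gather}
\end{prop}

\begin{proof}
For any continuous path $\eta$ and any $s>0$, Jensen's inequality in the time variable gives
\begin{equation}\label{eq:Jensen}
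\int\dd x\,\exp\Bigl(-\int_0^s\dd s'\,U(x+\eta(s'))\Bigr)\leq\int\dd x\,\ee^{-sU(x)}\lesssim s^{-2/\theta}\,.
\end{equation}
The integrand on the left is at most one. By the Feynman--Kac formula, $K_s$ is therefore a nonnegative symmetric kernel satisfying
\begin{equation}\label{eq:heat}
\norm{K_s(\cdot,\cdot+r)}_{L^q(\R^2)}\lesssim\ee^{-\kappa s}\,\psi^s(r)\,s^{-2/(\theta q)}\qquad(r\in\R^2,\ 1\leq q\leq\infty)\,.
\end{equation}
Summing this bound over $s\in\{t,2t,\dots\}$, with $q=1$ or $q=\infty$, yields \eqref{eq:G1}. Integrating it over $s>0$ yields the first two bounds of \eqref{eq:G2}; for the second we use $\kappa s+\abs r^2/4s\geq\sqrt\kappa\,\abs r$. The third bound follows by integration over $r$.

Next, \eqref{eq:heat} gives $\tr K_s\lesssim\ee^{-\kappa s}s^{-1-2/\theta}$. Since $2/\theta<1/5$,
\[
\sum_k\lambda_k^{-6/5}=C\int_0^\infty\dd s\,s^{1/5}\tr K_s\lesssim1\,.
\]
From $\norm{\nabla u_k}_{L^2}^2\leq2\lambda_k$ and $0\leq a^{-1}-(\ee^a-1)^{-1}\leq1\wedge a^{-1}$ for $a>0$, we get
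\[
\frac{\norm{(T_r-1)u_k}_{L^2}}{\lambda_k}\lesssim\frac{1\wedge(\abs r\sqrt{\lambda_k})}{\lambda_k}\leq\frac{\abs r^{4/5}}{\lambda_k^{3/5}}\,,\qquad
0\leq\frac1{\lambda_k}-g_t(\lambda_k)\leq t\wedge\frac1{\lambda_k}\leq\frac{t^{2/5}}{\lambda_k^{3/5}}\,.
\]
Squaring and summing over $k$ proves \eqref{eq:G3}.

The first two bounds of \eqref{eq:G4} follow by integrating \eqref{eq:G2} against $\abs{v^\delta(r)}$. For the last one, write $\tau^\delta(x+r)-\tau^\delta(x)$ as
\[
\int\dd y\,\bigl(v^\delta(x+r-y)-v^\delta(x-y)\bigr)G(x+r,y)+\int\dd y\,v^\delta(x-y)\bigl(G(x+r,y)-G(x,y)\bigr)\,.
\]
By Cauchy--Schwarz in $y$, the $L^2$-norm of this function is at most
\[
\norm{(T_r-1)v^\delta}_{L^2}\norm G_{L^2}+\norm{v^\delta}_{L^2}\norm{(T_r-1)G}_{L^2}\lesssim\delta^{-2}\abs r^{4/5}\,.\qedhere
\]
\end{proof}

\begin{remark}
The bound on $E^\delta$ is sharp if $v\geq0$ and $U\lesssim1+\abs x^\theta$. Indeed, the times $s\in[\delta^2/2,\delta^2]$ in the Feynman--Kac formula already give $G(x,y)\gtrsim1$ for $\abs x\leq\delta^{-2/\theta}$ and $\abs{x-y}\leq R_0\delta$. Hence $E^\delta\gtrsim\delta^{-4/\theta}$. This is at variance with the logarithmic bound on $E^\eps$ used in Section~6 of the March 2026 version of \cite{CKRT}. Our proof does not use that bound. The factor $\exp(C\eps^{-4/\theta})$ enters our estimates only in Lemmas \ref{lem:Nelson} and \ref{lem:Poisson}, where it is absorbed by an exponentially small factor.
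\end{remark}

\end{document}
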